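\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage[margin=2.7cm]{geometry}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Af}{\mathcal{A}_1}
\newcommand{\Ac}{\mathcal{A}_2}
\newcommand{\Hs}{\mathcal{H}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}

\title{PushASEP on space-like paths:\\ a short proof of the Airy limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\sloppy

\begin{abstract}
We consider the PushASEP, an exclusion process whose particles are blocked on the right and push on the left. Borodin and Ferrari proved that, for flat initial condition, its fluctuations along every space-like path converge to the Airy$_1$ process.

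We give a short and self-contained proof of this theorem. The joint distributions are read off from a martingale, without interlacing arrays or point processes, and their limit follows from a Gaussian bound on circles. The same argument proves the Airy$_2$ limit for step initial condition, which Borodin and Ferrari only sketched.
\end{abstract}

\section{Introduction}
We consider the PushASEP, a system of particles on $\Z$ which jump to the right with rate $R$, subject to exclusion, and to the left with rate $L$, pushing the particles in their way. Write $x_n(t)$ for the position of particle $n$ at time $t$, with labels increasing from right to left. Borodin and Ferrari~\cite{BF08} studied the joint law of $x_{n_1}(t_1),\dots,x_{n_m}(t_m)$ when the labels increase and the times decrease, that is, along a space-like path. Their main theorem says that for particles starting from $2\Z$ the large time fluctuations form the Airy$_1$ process. For particles starting from the negative integers they outlined the convergence to the Airy$_2$ process. We prove both statements (Theorems~\ref{ThmFlat} and~\ref{ThmStep}), for all rates and all space-like paths, including fixed time and tagged particle. Our contribution is the proof; the statements and the finite time kernels are due to~\cite{BF08}.

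The proof has an algebraic and an analytic part.

The algebraic part rests on the determinants $\det[\nabla^if_j(x_{n-i})]$, where $\nabla$ is the backward difference. Such a determinant is a martingale if the functions $f_j$ evolve freely. Moreover, multiplying it by the indicator of $\{x_n\geq a\}$ only sets the $f_j$ to zero below $a$. We write the constant $1$ in this form and absorb the $m$ indicators one after the other. The joint distribution is then a single finite determinant, and $\det(\Id-AB)=\det(\Id-BA)$ turns it into a Fredholm determinant. This replaces the transition probabilities, the signed measure on interlacing arrays, the Eynard--Mehta type theorem and the analytic continuation in the jump rates used in~\cite{BF08}. The flat kernel is obtained by evaluating one generating function at a reflected point.

In the analytic part, one estimate on circles gives both the limit of the kernel and its decay, for both initial conditions. No distinction between bounded, moderate and large arguments is needed.

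Beyond elementary analysis we use Dynkin's formula, Hadamard's inequality, Parseval's identity and the integral representation of the Airy function. The finite time formulas of~\cite{BF08} also allow rates that depend on particle and time. These do not occur in the limit theorems and we do not treat them.

\vspace{0.5em}
\emph{Previous results.} Determinants of successive differences, and the boundary condition they satisfy, come from Sch\"utz's solution of the TASEP~\cite{Sch97}; see~\cite{AKK99} for pushing. The route through interlacing arrays was found in~\cite{Sas05,BFPS07} and also underlies the formulas for general initial data in~\cite{MQR21,MR23}. A route through the RSK correspondence is taken in~\cite{BLSZ23,Rah26}. Two works are closest to ours. Nica, Quastel and Remenik~\cite{NQR20} verify the backward equation and its initial condition directly for the fixed time Fredholm determinant of TASEP and PushASEP, starting from the random walk form of the kernel. Liu and Tripathi~\cite[Section~5.2]{LT26} sum Sch\"utz's formula to get the fixed time joint distributions of TASEP as a finite determinant, as was done for one particle in~\cite{NS04,RS05}, and convert it to a Fredholm determinant. Our martingale argument needs neither a kernel known in advance nor a sum over configurations, and unequal times cost nothing extra. Determinants of polynomial martingales were used by Katori~\cite{Kat14} for noncolliding processes.

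Several smaller devices are borrowed. The polynomials $p_j$ below are, up to the free evolution, the biorthogonal functions of~\cite{BFPS07}; they are of Gon\v{c}arov type, cf.~\cite{Rah26}. The variable $z(z-1)$ appears in~\cite{BFPS07,BF08}, and the conjugation in Lemma~\ref{LemDom} in~\cite{BF08}. Circles passing at distance $T^{-1/3}$ from the critical point are used in~\cite{Jo03} and, for the tail bounds, in~\cite{BF08}. The identity between the heat kernel and an Airy integral in Section~\ref{SectStep} is also known, see~\cite{Jo03}.

\vspace{0.5em}
\emph{Outline.} Section~\ref{SectModel} contains the model, the three properties of the determinants (Proposition~\ref{PropRules}) and the limit theorems. In Section~\ref{SectKernel} we state the kernel for arbitrary initial positions (Proposition~\ref{PropKernel}) and evaluate it in the step and flat cases. These two propositions are proved in Section~\ref{SectMart}. The limit is taken in Section~\ref{SectAsympt}.

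\section{The PushASEP model and limit results}\label{SectModel}
\subsection{The PushASEP}
Fix $R,L\geq0$ with $R+L>0$. The particles have labels $k>n_0$ and integer positions $x_k(t)>x_{k+1}(t)$, with $x_k(0)=y_k$. Independently for each particle, a step to the right is attempted with rate $R$ and is suppressed if the target is occupied. A step to the left is made with rate $L$, and the unbroken row of particles directly to the left moves along by one site. No particle is affected by those with larger labels, so we always deal with finitely many particles.

For functions on $\Z$ of at most exponential growth, set
\begin{equation}
Sf(x)=f(x+1),\quad \nabla=1-S^{-1},\quad A=\omega(S),\quad \omega(z)=R(z-1)+L(z^{-1}-1).
\end{equation}
Thus $A$ is the generator of a single particle. For $n>n_0$, $N=n-n_0$, and a list $f=(f_0,\dots,f_{N-1})$ of such functions, define
\begin{equation}
D_n[f](y)=\det\big[\nabla^if_j(y_{n-i})\big]_{0\leq i,j<N}.
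\end{equation}
Operators act on lists entry by entry. The following is proved in Section~\ref{SectMart}.

\begin{prop}\label{PropRules}
\textup{(a)} The process $t\mapsto D_n[e^{-tA}f](x(t))$ is a martingale.

\noindent\textup{(b)} If $y_{n_0+1}>\dots>y_n$, then $\Id_{[y_n\geq a]}\,D_n[f](y)=D_n[\Id_{[a,\infty)}f](y)$.

\noindent\textup{(c)} If $0\leq r<N$ and $\nabla^jf_j\equiv1$ for all $j<r$, then $D_n[f]=D_{n-r}[\nabla^rf_r,\dots,\nabla^rf_{N-1}]$.
\end{prop}

\subsection{Space-like paths}
We call the points $(n_k,t_k)$, $1\leq k\leq m$, \emph{space-like} if
\begin{equation}\label{eqOrder}
n_1\leq\dots\leq n_m,\qquad t_1\geq\dots\geq t_m\geq0.
\end{equation}
We use the scaling of~\cite{BF08}. Let $\pi(\cdot)$ be a smooth function near a point $\theta$, with $|\pi'|\leq1$ and $\tau:=\pi(\theta)+\theta>0$. For large $T$ put
\begin{equation}\label{eqScaling}
\begin{aligned}
t(u)&=\tau T-(1+\pi'(\theta))uT^{2/3}+\tfrac12\pi''(\theta)u^2T^{1/3},\\
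n(u)&=\big\lfloor(\pi(\theta)-\theta)T+(1-\pi'(\theta))uT^{2/3}+\tfrac12\pi''(\theta)u^2T^{1/3}\big\rfloor.
\end{aligned}
\end{equation}
For fixed $u_1<\dots<u_m$ and large $T$, the points $(n(u_k),t(u_k))$ are space-like. This includes the cases $\pi'(\theta)=\pm1$, since then $\pi'$ has an extremum at $\theta$ and $\pi''(\theta)=0$.

\subsection{Scaling limits}
For $\mu\in(0,1)$, define $\alpha=\alpha(\mu)=(1-\mu)^2(R+L/\mu^2)$ and
\begin{equation}\label{eqX}
x^*(u)=\Big(\mu R-\frac L\mu\Big)t(u)-\frac{n(u)}{1-\mu},\qquad
X_T(u)=\frac{x_{n(u)}(t(u))-x^*(u)}{-T^{1/3}}.
\end{equation}

\subsubsection*{Flat initial condition}
Here $y_k=-2k$ for $k\in\Z$. As in~\cite{BF08}, the joint distributions of this system are defined as the limits for $n_0\to-\infty$ of those of the systems with labels $k>n_0$. The limits exist by Proposition~\ref{PropFlat}. We take $\mu=1/2$, so that $x^*(u)=(R/2-2L)t(u)-2n(u)$.

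\begin{thm}[Convergence to the Airy$_1$ process]\label{ThmFlat}
Let
\begin{equation}
S_v=((8L+R)\tau)^{1/3},\qquad S_h=\frac{4S_v^2}{(R+4L)(1+\pi'(\theta))+4(1-\pi'(\theta))}.
\end{equation}
As $T\to\infty$, the finite dimensional distributions of $X_T(u)$ converge to those of $S_v\Af(u/S_h)$.
\end{thm}

\subsubsection*{Step initial condition}
Here $n_0=0$ and $y_k=-k$. We assume that $\mu\in(0,1)$ solves $\alpha(\mu)=(\pi(\theta)-\theta)/\tau$, which means that we observe the curved part of the limit shape.

\begin{thm}[Convergence to the Airy$_2$ process]\label{ThmStep}
Let
\begin{equation}\label{eqSstep}
S_v=\Big(\frac{\tau\mu^2(R+L/\mu^3)}{1-\mu}\Big)^{1/3},\qquad
S_h=\frac{2(1-\mu)^2S_v^2}{\mu\,[\alpha(1+\pi'(\theta))+1-\pi'(\theta)]}.
\end{equation}
As $T\to\infty$, the finite dimensional distributions of $X_T(u)$ converge to those of $S_v\big(\Ac(u/S_h)-(u/S_h)^2\big)$.
\end{thm}

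In~\cite{BF08} the parabola is included in the centering, written as $\sigma_0T-\sigma_1uT^{2/3}+\sigma_2u^2T^{1/3}$. Expanding $x^*(u)+S_v(u/S_h)^2T^{1/3}$ gives the coefficients stated there, apart from two misprints in the version of August 2008: the summand $1$ in $\sigma_1$ should be absent, and $+L/\mu$ in $\sigma_2$ should be $-L/\mu$.

\subsection{Limit processes}
Let $\mathfrak X$ be either $\N=\{1,2,\dots\}$ with counting measure or $(0,\infty)$ with Lebesgue measure. For a kernel $J_{kl}(x,x')$ on $\{1,\dots,m\}\times\mathfrak X$, the Fredholm determinant is the series
\begin{equation}\label{eqFred}
\det(\Id-J)=\sum_{q\geq0}\frac{(-1)^q}{q!}\sum_{k_1,\dots,k_q=1}^m\int_{\mathfrak X^q}\det\big[J_{k_ik_j}(x_i,x_j)\big]_{1\leq i,j\leq q}\,\dx^qx.
\end{equation}
Its terms are unchanged by transposition, and by conjugation, that is, multiplication of $J_{kl}(x,x')$ by a factor $c_k(x)/c_l(x')$.

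\begin{defin}[The Airy processes]
For $\mathcal A\in\{\Af,\Ac\}$ and $u_1<\dots<u_m$, the probability that $\mathcal A(u_k)\leq s_k$ for all $k$ is $\det(\Id-J)$, where $\mathfrak X=(0,\infty)$, $J_{kl}(\xi,\xi')=K_{\mathcal A}(u_k,s_k+\xi;u_l,s_l+\xi')$ and, with $v=u'-u$,
\begin{align}
K_{\Af}(u,s;u',s')&=\Ai(s+s'+v^2)\,e^{v(s+s')+2v^3/3}-\Id_{[v>0]}\frac{e^{-(s-s')^2/4v}}{\sqrt{4\pi v}},\\
K_{\Ac}(u,s;u',s')&=\Big(\int_0^\infty-\,\Id_{[v<0]}\int_{-\infty}^\infty\Big)e^{-\lambda v}\Ai(s+\lambda)\Ai(s'+\lambda)\,\dx\lambda.
\end{align}
\end{defin}

We call a family of kernels \emph{dominated} if, with common constants $C,c>0$,
\begin{equation}
|J_{kl}(x,x')|\leq Ce^{-c(x+x')}+C\,\Id_{[k>l]}\,e^{-c|x-x'|}.
\end{equation}

\begin{lem}\label{LemDom}
If a dominated family of kernels converges pointwise, then its Fredholm determinants converge to that of the limit.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{LemDom}]
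Conjugate by $e^{\varepsilon(lx'-kx)}$ with $\varepsilon=c/m$. The exponent is always at most $cx'-\varepsilon x$, and for $k>l$ it is at most $c|x-x'|-\varepsilon x$. So the new kernels are bounded by $2Ce^{-\varepsilon x}$. By Hadamard's inequality the integrand in (\ref{eqFred}) is bounded by $q^{q/2}(2C)^qe^{-\varepsilon(x_1+\dots+x_q)}$, and dominated convergence applies.
\end{proof}

\section{Finite time kernel}\label{SectKernel}
Fix space-like points $(n_k,t_k)$ with $n_1>n_0$, and integers $a_1,\dots,a_m$. Put $n=n_m$, $N=n-n_0$ and
\begin{equation}
P=\Pb\big(x_{n_k}(t_k)\geq a_k,\ 1\leq k\leq m\big).
\end{equation}
By $\Gamma_0$ and $\Gamma_1$ we denote anticlockwise circles centered at $0$ and $1$ which bound disjoint closed discs. The variable $x\in\N$ of the kernels stands for the site $a_k-x$, and all formulas are built from
\begin{equation}
E_k(x,z)=z^{a_k-x}(1-1/z)^{-n_k}e^{-t_k\omega(z)}.
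\end{equation}

\subsection{General kernel for PushASEP}
The initial positions enter through the functionals $\ell_i(f)=\nabla^if(y_{n-i})$. Since $\ell_i$ vanishes on polynomials of degree less than $i$ but not on those of degree $i$, there is a unique polynomial $p_j$ of degree at most $j$ with $\ell_i(p_j)=\delta_{ij}$ for all $i$. It satisfies $\nabla^jp_j\equiv1$ and does not depend on $n_0$. Set $M_k=\nabla^{n-n_k}e^{-t_kA}$ and
\begin{equation}\label{eqPhiPsi}
\Phi^k_j(x)=(M_kp_j)(a_k-x),\qquad
\Psi^l_j(x')=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,\frac{(1-1/w)^{j-n}\,w^{y_{n-j}}}{E_l(x',w)}.
\end{equation}
The next result is proved in Section~\ref{SectMart}.

\begin{prop}\label{PropKernel}
We have $P=\det(\Id+\phi-K)$ on $\{1,\dots,m\}\times\N$, where
\begin{equation}\label{eqKernel}
\phi_{kl}(x,x')=\Id_{[k>l]}\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,\frac{E_k(x,w)}{E_l(x',w)},\qquad
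K_{kl}(x,x')=\sum_{j=0}^{N-1}\Phi^k_j(x)\Psi^l_j(x').
\end{equation}
\end{prop}

Giving $\Gamma_0$ the radius $\frac12e^{\pm1/2}$, with the sign of $x-x'$, we see that
\begin{equation}\label{eqphiBound}
2^{x'-x}|\phi_{kl}(x,x')|\leq C\,\Id_{[k>l]}\,e^{-|x-x'|/2}.
\end{equation}
For equally spaced particles the $\Phi^k_j$ have a simple generating function.

\begin{lem}\label{LemGen}
Let $y_i=-di$ for all $i\in\Z$, with $d\in\{1,2\}$. Let $z(\zeta)$ be the inverse of $\zeta=z^{d-1}(z-1)$ with $z(0)=1$. Then, for small $\zeta$,
\begin{equation}\label{eqGen}
\sum_{j\geq0}\Phi^k_j(x)\zeta^j=\zeta^nE_k(x,z(\zeta)),\qquad
\Psi^l_j(x')=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,\frac{(w^{d-1}(w-1))^{j-n}}{E_l(x',w)}.
\end{equation}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{LemGen}]
The second formula is (\ref{eqPhiPsi}). For the first, consider the function $x\mapsto z^{x+dn}$ with $z=z(\zeta)$. Its coefficient of $\zeta^j$ is a polynomial in $x$ of degree at most $j$, because $\ln z=\Or(\zeta)$. The functional $\ell_i$ maps the function to $(1-1/z)^iz^{di}=\zeta^i$, so this coefficient is $p_j$. Now apply $M_k$, under Cauchy's integral for the coefficient, and evaluate at $a_k-x$. The function becomes $(1-1/z)^nz^{dn}E_k(x,z)=\zeta^nE_k(x,z)$.
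\end{proof}

\subsection{Kernel for step initial condition}
\begin{prop}\label{PropStep}
For the step initial condition, $P=\det(\Id+\phi-K)$ with
\begin{equation}\label{eqKstep}
K_{kl}(x,x')=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\oint_{\Gamma_1}\frac{\dx z}{2\pi\I}\,\frac{E_k(x,z)}{E_l(x',w)}\,\frac1{w-z}.
\end{equation}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{PropStep}]
Here $N=n$ and $d=1$, so $\Phi^k_j(x)=\oint_{\Gamma_1}\frac{\dx z}{2\pi\I}(z-1)^{n-j-1}E_k(x,z)$. The sum over $j$ is
\[
\sum_{j=0}^{n-1}\frac{(z-1)^{n-j-1}}{(w-1)^{n-j}}=\frac1{w-z}-\frac{(z-1)^n}{(w-1)^n(w-z)}.
\]
The last term does not contribute, since $(z-1)^nE_k(x,z)$ has no pole at $z=1$.
\end{proof}

\subsection{Kernel for flat initial condition}
\begin{prop}\label{PropFlat}
Let $y_k=-2k$. As $n_0\to-\infty$, the vector $(x_{n_k}(t_k))_{1\leq k\leq m}$ converges in law, and in the limit $P=\det(\Id+\phi-K)$ with
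\begin{equation}\label{eqKflat}
K_{kl}(x,x')=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,\frac{E_k(x,1-w)}{E_l(x',w)}.
\end{equation}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{PropFlat}]
In (\ref{eqKernel}) only the number $N$ of terms depends on $n_0$. For $d=2$, the function $z(\zeta)=\frac12(1+\sqrt{1+4\zeta})$ is analytic in $|\zeta|<1/4$ and has real part larger than $1/2$. Hence the expansion in (\ref{eqGen}) holds in this whole disc. Cauchy's estimate on $|\zeta|=1/5$ and the choice $\Gamma_0=\{|w|=1/8\}$ give
\[
|\Phi^k_j(x)|\leq C\,5^j\,2^xe^{-cx},\qquad |\Psi^l_j(x')|\leq C\,(9/64)^j\,8^{-x'}
\]
for some $C,c>0$. Since $45/64<1$, the sum over $j$ converges as $N\to\infty$, and by (\ref{eqphiBound}) the kernels $2^{x'-x}(K-\phi)$ are dominated. So Lemma~\ref{LemDom} applies. Summing under the $w$-integral and using $z(w(w-1))=1-w$, we get
\[
\sum_{j\geq0}\Phi^k_j(x)\,(w(w-1))^{j-n}=E_k(x,1-w),
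\]
which gives (\ref{eqKflat}).

It remains to see that no mass escapes to infinity. A particle moves to the right by at most a Poisson variable. For the left tail take $m=1$. Lowering $a_1$ by $q$ amounts to restricting the kernel to $x,x'>q$, so the determinant tends to $1$ as $q\to\infty$ by Lemma~\ref{LemDom}.
\end{proof}

\section{Determinantal martingales}\label{SectMart}
We first prove the three properties of $D_n$ and then derive the general kernel from them.

\begin{proof}[Proof of Proposition~\ref{PropRules}]
(a) The function $F=D_n[f]$ is defined on all of $\Z^N$. Let $\mathbf e_k$ be the unit vector of particle $k$. Then
\begin{equation}\label{eqBC}
F(y)=F(y-\mathbf e_k)\quad\text{whenever }y_k=y_{k-1}.
\end{equation}
Indeed, the difference is the determinant with one more $\nabla$ in the row of $y_k$, and that row then equals the row of $y_{k-1}$.

Let $y$ be a particle configuration. If the right step of particle $k$ is blocked, then $F(y+\mathbf e_k)=F(y)$ by (\ref{eqBC}). If its left step pushes the particles $k+1,\dots,l$, then repeated use of (\ref{eqBC}) gives $F(y-\mathbf e_k)=F(y-\mathbf e_k-\dots-\mathbf e_l)$. Thus the generator $\mathcal L$ of the PushASEP acts on $F$ as if the particles were free:
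\[
\mathcal LF(y)=\sum_k\big[R(F(y+\mathbf e_k)-F(y))+L(F(y-\mathbf e_k)-F(y))\big]=\frac{\dx}{\dx s}\Big|_{s=0}D_n[e^{sA}f](y).
\]
The last step is differentiation row by row, using that $A$ commutes with $\nabla$. Hence $(\partial_t+\mathcal L)D_n[e^{-tA}f]=0$, and (a) follows from Dynkin's formula. The formula applies because all functions grow at most exponentially in $y$, locally uniformly in $t$, and the displacements are bounded by the Poisson number of attempted steps.

(b) Row $i$ involves the values of the $f_j$ on $[y_{n-i}-i,y_{n-i}]\subset[y_n,\infty)$. If $y_n\geq a$, the cutoff therefore changes no entry. If $y_n<a$, it makes row $0$ vanish.

(c) The first $r$ columns have ones on the diagonal and zeros below it. The remaining diagonal block is the matrix of $D_{n-r}[\nabla^rf_r,\dots,\nabla^rf_{N-1}]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropKernel}]
Let $\Hs$ be the space of functions on $\Z$ with finite norm $\sum_x2^x|f(x)|$. On $\Hs$ we have $\|S^j\|=2^{-j}$ for $j\in\Z$. So every function $h$ analytic in $0<|w|<1$ defines, through its Laurent series, a bounded operator $h(S)$ with entries
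\begin{equation}\label{eqEntries}
h(S)(x,x')=\oint_{\Gamma_0}\frac{\dx w}{2\pi\I w}\,h(w)\,w^{x-x'}.
\end{equation}
In particular $M_k$ has an inverse $M_k^{-1}$ on $\Hs$, given by $h(w)=(1-1/w)^{n_k-n}e^{t_k\omega(w)}$. Let $\chi_k$ be multiplication by $\Id_{(-\infty,a_k)}$, which maps polynomials into $\Hs$. On sums of a polynomial and an element of $\Hs$ we can thus define
\begin{equation}\label{eqC}
C_k=1-M_k^{-1}\chi_kM_k,\qquad\text{so that}\quad M_kC_k=\Id_{[a_k,\infty)}M_k.
\end{equation}

\emph{Step 1: a finite determinant.} Let $f^0=(p_0,\dots,p_{N-1})$ and $f^k=C_kf^{k-1}$. By (a), each
\[
Y_k(t)=D_n[e^{-tA}f^k](x(t))
\]
is a martingale. Since $\nabla^je^{-tA}p_j\equiv1$, the matrix of $Y_0$ is triangular with unit diagonal, and $Y_0\equiv1$. Let $I_k$ be the indicator of $\{x_{n_k}(t_k)\geq a_k\}$. We claim that
\begin{equation}\label{eqAbsorb}
I_k\,Y_{k-1}(t_k)=Y_k(t_k).
\end{equation}
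Put $r=n-n_k$. Because $n_1\leq\dots\leq n_k$, the operators $M_1,\dots,M_k$ annihilate $p_j$ for $j<r$, so $f^{k-1}_j=f^k_j=p_j$ for these $j$. Therefore (c) gives
\[
D_n[e^{-t_kA}f]=D_{n_k}[M_kf_r,\dots,M_kf_{N-1}]\qquad\text{for }f=f^{k-1}\text{ and }f=f^k,
\]
and (\ref{eqAbsorb}) follows from (b) and (\ref{eqC}).

Set $t_{m+1}=0$. Because the times decrease, $I_{k+1},\dots,I_m$ are known at time $t_{k+1}$. By (\ref{eqAbsorb}) and the martingale property,
\[
\Eb\big[Y_{k-1}(t_k)\,I_k\cdots I_m\big]=\Eb\big[Y_k(t_{k+1})\,I_{k+1}\cdots I_m\big],\qquad 1\leq k\leq m.
\]
Chaining these equalities, we obtain
\begin{equation}\label{eqFinite}
P=Y_m(0)=\det\big[\ell_i(C_m\cdots C_1p_j)\big]_{0\leq i,j<N}.
\end{equation}

\emph{Step 2: the Fredholm determinant.} Multiplying out gives
\[
C_m\cdots C_1=1+\sum_{q\geq1}(-1)^q\sum_{k_1>\dots>k_q}M_{k_1}^{-1}\chi_{k_1}(M_{k_1}M_{k_2}^{-1})\chi_{k_2}\cdots(M_{k_{q-1}}M_{k_q}^{-1})\chi_{k_q}M_{k_q}.
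\]
By (\ref{eqEntries}), for $k>l$ the entry of $M_kM_l^{-1}$ at $(a_k-x,a_l-x')$ is $\phi_{kl}(x,x')$. Likewise $\ell_i(M_l^{-1}\Id_{\{a_l-x'\}})=\Psi^l_i(x')$. Replace for a moment each $\chi_k$ by the indicator of $[a_k-Q,a_k)$, so that $\Psi$, $\phi$, $\Phi$ become finite matrices with $1\leq x,x'\leq Q$. The matrix in (\ref{eqFinite}) is then $\Id-\Psi(\Id-\phi+\phi^2-\cdots)\Phi$. As $\phi$ is nilpotent, $\det(\Id+\phi)=1$, and the determinant in (\ref{eqFinite}) becomes
\[
\det\big(\Id-\Psi(\Id+\phi)^{-1}\Phi\big)=\det\big(\Id-(\Id+\phi)^{-1}\Phi\Psi\big)=\det(\Id+\phi-\Phi\Psi).
\]
Now let $Q\to\infty$. The truncated cutoffs are contractions of $\Hs$, and applied to a polynomial or an element $f$ of $\Hs$ they converge to $\chi_kf$ in $\Hs$. The $\ell_i$ are continuous on $\Hs$, so the left side tends to $P$. The right side tends to $\det(\Id+\phi-K)$ by Lemma~\ref{LemDom}. Indeed, after conjugation by $2^{x'-x}$ the truncated kernels are dominated, by (\ref{eqphiBound}) and because $\Phi^k_j$ is a polynomial and $\Psi^l_j(x')=\Or(8^{-x'})$.
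\end{proof}

\section{Asymptotic analysis}\label{SectAsympt}
\subsection{A Gaussian bound}
We treat both initial conditions together. In the flat case, subtracting an integer $h$ from all labels translates the system and $x^*$ by $2h$, so the law of $X_T$ is unchanged. We use this with $h=\lfloor(\pi(\theta)-\theta-\alpha\tau)T\rfloor$, where $\alpha=\alpha(1/2)=(R+4L)/4$. Then the leading term of $n(u)$ is $\alpha\tau T$ in both cases, and in both cases $S_h$ is related to $S_v$ by the second formula in (\ref{eqSstep}).

Fix $u_1<\dots<u_m$ and $s_1,\dots,s_m\in\R$. Let $n_k=n(u_k)$, $t_k=t(u_k)$ and
\[
\delta=S_v^{-1}T^{-1/3},\quad U_k=u_k/S_h,\quad a_k=\lceil x^*(u_k)-s_k/\delta\rceil,\quad \nu_k=n_k-\alpha t_k.
\]
Then $P=\Pb(X_T(u_k)\leq S_vs_k,\ 1\leq k\leq m)$. As $T\to\infty$, (\ref{eqScaling}) gives
\begin{equation}\label{eqOrders}
\delta^3t_k\to\frac{\tau}{S_v^3},\qquad \delta^2\nu_k\to\frac{2(1-\mu)^2}{\mu}\,U_k,\qquad \delta\,(a_k-x^*(u_k))\to-s_k.
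\end{equation}
We split $E_k$ according to these three orders:
\begin{equation}\label{eqSplit}
E_k(x,z)=(-1)^{n_k}\,e^{t_kg_0(z)+\nu_kg_1(z)}\,z^{a_k-x^*(u_k)-x},
\end{equation}
where
\[
g_0(z)=\Big(\mu^2R-\frac{2-\mu}\mu L\Big)\ln z-\alpha\ln(1-z)-\omega(z),\qquad g_1(z)=\ln\frac z{1-z}-\frac{\ln z}{1-\mu}.
\]
To check (\ref{eqSplit}), note that $g_0-\alpha g_1=(\mu R-L/\mu)\ln z-\omega$. Differentiating,
\begin{equation}\label{eqDeriv}
g_0'(z)=\frac{(z-\mu)^2}{z(1-z)}\Big(R+\frac L{\mu^2z}\Big),\qquad g_1'(z)=\frac{z-\mu}{(1-\mu)z(1-z)}.
\end{equation}
Define $B_k(z)=E_k(0,z)/E_k(0,\mu)$ and, for $\xi\geq0$ and $x=\lceil\xi/\delta\rceil$,
\begin{equation}\label{eqEhat}
\widehat E_k(\xi,z)=\frac{E_k(x,z)}{E_k(x,\mu)}=B_k(z)\,(z/\mu)^{-\lceil\xi/\delta\rceil}.
\end{equation}
By (\ref{eqOrders})--(\ref{eqDeriv}) and Taylor's formula, locally uniformly in $Z\in\mathbb C$,
\begin{equation}\label{eqTaylor}
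\widehat E_k\big(\xi,\mu(1+\delta Z)\big)\to G_k(\xi,Z):=\exp\big(\gamma Z^3/3+U_kZ^2-(s_k+\xi)Z\big).
\end{equation}
Here $\gamma=\tau\mu^2(R+L/\mu^3)/((1-\mu)S_v^3)$, which is $1/2$ in the flat case and $1$ in the step case. The only further estimate we need is the following.

\begin{prop}[Gaussian bound]\label{PropBound}
Fix $b$ large enough and put $r_\pm=\mu(1\pm b\delta)$. There are $C,c>0$ such that, for all large $T$ and $|\varphi|\leq\pi$, each of
\[
\big|B_k(1-(1-r_+)e^{\I\varphi})\big|,\qquad \big|B_l(r_-e^{\I\varphi})\big|^{-1},\qquad \Big|\frac{B_k(r_\pm e^{\I\varphi})}{B_l(r_\pm e^{\I\varphi})}\Big|\quad(k>l)
\]
is at most $Ce^{-c\varphi^2/\delta^2}$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{PropBound}]
At $\varphi=0$ the three quantities are bounded, by (\ref{eqTaylor}). We show that their logarithms drop by at least $c\varphi^2/\delta^2$ from there. Take $T$ so large that $r_\pm$ lie in a fixed compact neighborhood of $\mu$ in $(0,1)$. The positive constants $c_i$ below then do not depend on $b$.

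Let $r=r_+$, $z=1-(1-r)e^{\I\varphi}$ and $q=(1-r)(1-\cos\varphi)$, so that $\Re z=r+q$ and $|z|^2=r^2+2q\leq4$. Using $2q/|z|^2\leq\ln(|z|^2/r^2)\leq2q/r^2$ we get
\begin{align*}
\Re g_0(z)-g_0(r)&=R\Big[\frac{\mu^2}2\ln\frac{|z|^2}{r^2}-q\Big]+L\Big[\frac{2-r}r\,\frac q{|z|^2}-\frac{2-\mu}{2\mu}\ln\frac{|z|^2}{r^2}\Big]\\
&\leq-q\Big[R\Big(1-\frac{\mu^2}{r^2}\Big)+\frac{2L}{|z|^2}\Big(\frac1\mu-\frac1r\Big)\Big]\leq-c_1b\,\delta\varphi^2.
\end{align*}
Next let $r=r_-$, $w=re^{\I\varphi}$ and $q=r(1-\cos\varphi)$, so that $|1-w|^2=(1-r)^2+2q$. Using $\ln(1+x)\leq x$, $r<\mu$ and the definition of $\alpha$ we get
\begin{align*}
\Re g_0(w)-g_0(r)&=q\Big(R+\frac L{r^2}\Big)-\frac\alpha2\ln\Big(1+\frac{2q}{(1-r)^2}\Big)\\
&\geq q\Big(R+\frac L{\mu^2}\Big)\Big(1-\frac{(1-\mu)^2}{(1-r)^2}\Big)\geq c_1b\,\delta\varphi^2.
\end{align*}
By (\ref{eqOrders}), the term with $g_0$ in (\ref{eqSplit}) thus lowers the first two logarithms by at least $c_2b\varphi^2/\delta^2$. Both circles stay away from $0$ and $1$, so on them $\Re g_1$ and $\ln|\cdot|$ are even functions of $\varphi$ with bounded second derivatives. The other terms therefore change the logarithms by at most $c_3\varphi^2/\delta^2$, and any $b>c_3/c_2$ will do.

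The third quantity depends on the argument of $w=r_\pm e^{\I\varphi}$ only through
\[
|1-w|^{-(n_k-n_l)}\,e^{(t_l-t_k)\Re\omega(w)}.
\]
Both $-\ln|1-w|$ and $\Re\omega(w)=(Rr_\pm+L/r_\pm)\cos\varphi-R-L$ drop by at least $c_4\varphi^2$. Their coefficients are nonnegative by (\ref{eqOrder}), and $(n_k-n_l)+\alpha(t_l-t_k)=\nu_k-\nu_l\geq c_5/\delta^2$.
\end{proof}

From now on $b$ is fixed as in Proposition~\ref{PropBound}, with $b>2\max_k|U_k|$. For $J=\phi$ and $J=K$ define
\[
\widehat J_{kl}(\xi,\xi')=\frac1\delta\,\frac{E_l(x',\mu)}{E_k(x,\mu)}\,J_{kl}(x,x'),\qquad x=\lceil\xi/\delta\rceil,\quad x'=\lceil\xi'/\delta\rceil.
\]
Comparing the series (\ref{eqFred}) term by term, $P=\det(\Id+\widehat\phi-\widehat K)$ on $\{1,\dots,m\}\times(0,\infty)$. In the next statement vertical lines are oriented upwards.

\begin{prop}[Convergence of the kernel]\label{PropLimit}
For large $T$ the kernels $\widehat K-\widehat\phi$ are dominated. As $T\to\infty$,
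\begin{align}
\widehat\phi_{kl}(\xi,\xi')&\to\Id_{[k>l]}\int_{-b+\I\R}\frac{\dx W}{2\pi\I}\,\frac{G_k(\xi,W)}{G_l(\xi',W)},\label{eqLimphi}\\
\widehat K_{kl}(\xi,\xi')&\to\int_{-b+\I\R}\frac{\dx W}{2\pi\I}\,\frac{G_k(\xi,-W)}{G_l(\xi',W)}&&\text{(flat)},\label{eqLimFlat}\\
\widehat K_{kl}(\xi,\xi')&\to\int_{-b+\I\R}\frac{\dx W}{2\pi\I}\int_{b+\I\R}\frac{\dx Z}{2\pi\I}\,\frac{G_k(\xi,Z)}{G_l(\xi',W)}\,\frac1{Z-W}&&\text{(step)}.\label{eqLimStep}
\end{align}
\end{prop}
\begin{proof}[Proof of Proposition~\ref{PropLimit}]
The rescaled kernels are $1/\delta$ times the integrals in (\ref{eqKernel}), (\ref{eqKflat}) and (\ref{eqKstep}), with $\widehat E$ in place of $E$. Parametrize $\Gamma_0$ and $\Gamma_1$ by
\[
w=r_-e^{\I\delta p},\qquad z=1-(1-r_+)e^{\I\delta p'},\qquad |p|,|p'|\leq\pi/\delta.
\]
In the flat case $1-r_+=r_-$, so $1-w$ is the point $z$ with $p'=p$. Since $|w|=r_-$ and $|z|\geq r_+$, (\ref{eqEhat}) and Proposition~\ref{PropBound} give, with new constants,
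\[
|\widehat E_k(\xi,z)|\leq Ce^{-c\xi-cp'^2},\qquad |\widehat E_l(\xi',w)|^{-1}\leq Ce^{-c\xi'-cp^2}.
\]
Moreover $\dx w/(\I\delta w)=\dx p$, and $|\dx z|/|w-z|\leq C\,\dx p'$ because $|w-z|\geq2b\mu\delta$. Hence $|\widehat K_{kl}(\xi,\xi')|\leq Ce^{-c(\xi+\xi')}$. For $\widehat\phi$ we give $\Gamma_0$ the radius $r_+$ if $\xi\geq\xi'$ and $r_-$ otherwise. The integrand is then at most $Ce^{-c|\xi-\xi'|-cp^2}$. This proves domination.

The same bounds allow us to pass to the limit under the integrals. For fixed $p,p'$, writing $w=\mu(1+\delta W)$ and $z=\mu(1+\delta Z)$, we have $W\to-b+\I p$ and $Z\to b-\I p'(1-\mu)/\mu$, so (\ref{eqTaylor}) applies. The $Z$-line is run downwards, and reversing it turns $1/(W-Z)$ into $1/(Z-W)$. For $\widehat\phi$ with radius $r_+$ we arrive at the line $b+\I\R$, but the Gaussian integral (\ref{eqLimphi}) is the same on every vertical line.
\end{proof}

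By Lemma~\ref{LemDom}, $P$ converges to the Fredholm determinant of the limit kernel, and it remains to recognize this kernel. Write $\eta=s_k+\xi$, $\eta'=s_l+\xi'$ and $v=U_k-U_l$. A shift of the variable in the integral representation of $\Ai$ gives, for real $\kappa>-U$,
\begin{equation}\label{eqAiry}
\int_{\kappa+\I\R}\frac{\dx Z}{2\pi\I}\,e^{Z^3/3+UZ^2-sZ}=\Ai(s+U^2)\,e^{Us+2U^3/3}.
\end{equation}

\subsection{Flat initial condition}
\begin{proof}[Proof of Theorem~\ref{ThmFlat}]
The integrand in (\ref{eqLimphi}) is $e^{vW^2-(\eta-\eta')W}$, so this limit equals $\Id_{[v>0]}(4\pi v)^{-1/2}e^{-(\eta-\eta')^2/4v}$. With $\gamma=1/2$ and $Z=-W$, the integrand in (\ref{eqLimFlat}) is $e^{Z^3/3+vZ^2-(\eta+\eta')Z}$. By (\ref{eqAiry}), $\widehat K-\widehat\phi$ therefore converges to $K_{\Af}(U_l,\eta';U_k,\eta)$, the transpose of the Airy$_1$ kernel. Hence
\[
\Pb\big(X_T(u_k)\leq S_vs_k,\ 1\leq k\leq m\big)\to\Pb\big(\Af(U_k)\leq s_k,\ 1\leq k\leq m\big).\qedhere
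\]
\end{proof}

\subsection{Step initial condition}\label{SectStep}
\begin{proof}[Proof of Theorem~\ref{ThmStep}]
Now $\gamma=1$. Inserting $1/(Z-W)=\int_0^\infty e^{-\lambda(Z-W)}\dx\lambda$, the limit (\ref{eqLimStep}) becomes $\int_0^\infty H(\lambda)\,\dx\lambda$, where by (\ref{eqAiry})
\begin{align*}
H(\lambda)&:=\int_{b+\I\R}\frac{\dx Z}{2\pi\I}\,G_k(\xi,Z)e^{-\lambda Z}\int_{-b+\I\R}\frac{\dx W}{2\pi\I}\,\frac{e^{\lambda W}}{G_l(\xi',W)}\\
&\phantom{:}=\frac{e^{U_k\eta+2U_k^3/3}}{e^{U_l\eta'+2U_l^3/3}}\;e^{\lambda v}\Ai(\eta+U_k^2+\lambda)\Ai(\eta'+U_l^2+\lambda).
\end{align*}
If $k>l$, then by (\ref{eqAiry}) both integrals may be taken over one line $\kappa+\I\R$ with $-U_k<\kappa<-U_l$. On this line $G_k$ and $1/G_l$ have Gaussian decay, and Parseval's identity shows that $\int_\R H(\lambda)\,\dx\lambda$ equals (\ref{eqLimphi}). The fraction in the last expression for $H$ is a conjugation. Up to this factor, $\widehat K-\widehat\phi$ converges to $K_{\Ac}(U_k,\eta+U_k^2;U_l,\eta'+U_l^2)$. Hence
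\[
\Pb\big(X_T(u_k)\leq S_vs_k,\ 1\leq k\leq m\big)\to\Pb\big(\Ac(U_k)-U_k^2\leq s_k,\ 1\leq k\leq m\big).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKK99} M.~Alimohammadi, V.~Karimipour, and M.~Khorrami, \emph{A two-parametric family of asymmetric exclusion processes and its exact solution}, J. Stat. Phys. \textbf{97} (1999), 373--394.

\bibitem{BLSZ23} E.~Bisi, Y.~Liao, A.~Saenz, and N.~Zygouras, \emph{Non-intersecting path constructions for TASEP with inhomogeneous rates and the KPZ fixed point}, arXiv:2208.13580.

\bibitem{BF08} A.~Borodin and P.L.~Ferrari, \emph{Large time asymptotics of growth models on space-like paths I: PushASEP}, Electron. J. Probab. \textbf{13} (2008), 1380--1418; arXiv:0707.2813.

\bibitem{BFPS07} A.~Borodin, P.L.~Ferrari, M.~Pr\"ahofer, and T.~Sasamoto, \emph{Fluctuation properties of the TASEP with periodic initial configuration}, J. Stat. Phys. \textbf{129} (2007), 1055--1080.

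\bibitem{Jo03} K.~Johansson, \emph{Discrete polynuclear growth and determinantal processes}, Comm. Math. Phys. \textbf{242} (2003), 277--329.

\bibitem{Kat14} M.~Katori, \emph{Determinantal martingales and noncolliding diffusion processes}, Stochastic Process. Appl. \textbf{124} (2014), 3724--3768.

\bibitem{LT26} Z.~Liu and T.~Tripathi, \emph{A determinant identity for the sum of contour integral matrices}, arXiv:2604.24747.

\bibitem{MQR21} K.~Matetski, J.~Quastel, and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.

\bibitem{MR23} K.~Matetski and D.~Remenik, \emph{TASEP and generalizations: method for exact solution}, arXiv:2107.07984.

\bibitem{NS04} T.~Nagao and T.~Sasamoto, \emph{Asymmetric simple exclusion process and modified random matrix ensembles}, Nucl. Phys. B \textbf{699} (2004), 487--502.

\bibitem{NQR20} M.~Nica, J.~Quastel, and D.~Remenik, \emph{Solution of the Kolmogorov equation for TASEP}, Ann. Probab. \textbf{48} (2020), 2344--2358.

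\bibitem{Rah26} M.~Rahman, \emph{A new Fredholm kernel for the KPZ fixed point}, arXiv:2612.21993.

\bibitem{RS05} A.~R\'akos and G.M.~Sch\"utz, \emph{Current distribution and random matrix ensembles for an integrable asymmetric fragmentation process}, J. Stat. Phys. \textbf{118} (2005), 511--530.

\bibitem{Sas05} T.~Sasamoto, \emph{Spatial correlations of the 1D KPZ surface on a flat substrate}, J. Phys. A \textbf{38} (2005), L549--L556.

\bibitem{Sch97} G.M.~Sch\"utz, \emph{Exact solution of the master equation for the asymmetric exclusion process}, J. Stat. Phys. \textbf{88} (1997), 427--445.
\end{thebibliography}

\end{document}
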